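\documentclass{amsart}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Mod}{\operatorname{Mod}}

\begin{document}

\title[Surface bundles of signature four]
{Surface bundles of signature four from the tenth power of a Dehn twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that for every $f\geq3$ there is a $\Sigma_f$-bundle over $\Sigma_6$ with signature $4$. This implies all three of Lee's upper bounds for the minimal base genus of a surface bundle with prescribed signature. The bundle is obtained by writing the tenth power of a Dehn twist as a product of two commutators, and again as a product of four.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma_g$ be the closed oriented surface of genus $g$. All surface bundles in this article are smooth and oriented. Atiyah \cite{At} and Kodaira \cite{Kod} discovered that a $\Sigma_f$-bundle over $\Sigma_h$ can have nonzero signature. Meyer \cite{Mey} showed that this signature is a multiple of $4$, and that every multiple occurs once $f\geq3$. This led Endo \cite{Endo} to the following question.

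\begin{problem}
Given $f\geq3$ and $n\in\mathbb Z$, find the least integer $h=b(f,n)$ such that some $\Sigma_f$-bundle over $\Sigma_h$ has signature $4n$.
\end{problem}

For $n\neq0$, Endo's bound $111|n|$ was lowered to $8|n|+1$ by Endo, Korkmaz, Kotschick, Ozbagci and Stipsicz \cite{EKKOS}, and then by Lee as follows.

\begin{theorem}[Lee \cite{Lee}]\label{thm:lee}
Let $n\neq0$. Then

\noindent(a) $b(f,n)\leq7|n|+1$ for $f\geq3$;

\noindent(b) $b(f,n)\leq6|n|+1$ for $f\geq5$;

\noindent(c) $b(f,n)\leq5|n|+1$ for $f\geq6$.

\noindent Moreover, signature $4$ is realized by a $\Sigma_3$-bundle over $\Sigma_8$, by a $\Sigma_5$-bundle over $\Sigma_7$, and by a $\Sigma_6$-bundle over $\Sigma_6$.
\end{theorem}

Lee gives a separate construction for each part. They rest on the three-, four- and nine-holed torus relations, and the signature in (a) is evaluated by computer. Later, Monden \cite{Mon} found a $\Sigma_3$-bundle over $\Sigma_7$ with signature $4$. Baykur and Korkmaz \cite{BK} reached base genus $5$ for all $f\geq3$, and smaller base genera for larger $f$, using commutator expressions for multitwists on surfaces of genus $2$, $3$ and $5$.

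Our aim is a short proof of Theorem \ref{thm:lee}. We prove the following statement, which contains all of it.

\begin{theorem}\label{thm:main}
For every $f\geq3$ and $h\geq6$ there is a $\Sigma_f$-bundle over $\Sigma_h$ with signature $4$. Furthermore, $b(f,n)\leq5|n|+1$ for every $f\geq3$ and $n\neq0$.
\end{theorem}

The proof uses one chain relation and two lantern relations, and it is the same for all $f$. The chain relation writes the tenth power of a nonseparating Dehn twist as a product of two commutators. The two lanterns, applied five times each, write it as a product of four. Comparing the two expressions gives base genus $2+4=6$ and signature $-6+10=4$.

Both expressions are known, and we prove them in full in Section \ref{sec:blocks}. The first is due to Korkmaz \cite[Theorem 3.3]{Kor}. The second is a special case of the first lemma of \cite[\S3.2]{BK}, with two boundary circles glued together; its single-lantern version is in \cite{BKM}. The idea of comparing two such expressions comes from \cite{EKKOS}. Our contribution is the observation that these two already suffice, together with the short derivations below.

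\begin{remark}
Theorem \ref{thm:main} is not a new bound, since the bundles of \cite{BK} give $b(f,n)\leq4|n|+1$. We spend one more handle in the base so that the only element to be factored is a power of a single twist.
\end{remark}

\section{Preliminaries}

\subsection{Signature}
We write $\sigma(X)$ for the signature of the intersection form of a closed oriented smooth $4$-manifold $X$. It changes sign when the orientation is reversed, and it is multiplied by $d$ on passing to an unbranched $d$-fold covering.

\subsection{Mapping class group}\label{sub:mcg}
Fix $f\geq3$. Our reference for $\Mod(\Sigma_f)$ is \cite{FM}. Let $F$ be the free group on symbols $t_c$, one for each isotopy class of nonseparating simple closed curves $c$ on $\Sigma_f$. Sending $t_c$ to the right-handed Dehn twist about $c$ defines a surjection $F\to\Mod(\Sigma_f)$, whose kernel we call $R$.

To keep track of signatures, we compute in the quotient $\Gamma$ of $F$ by the relations
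\begin{equation}\label{eq:conj}
t_at_ct_a^{-1}=t_{t_a(c)}\qquad\text{for all $a$ and $c$}.
\end{equation}
The group $\Gamma$ still surjects onto $\Mod(\Sigma_f)$, so it acts on isotopy classes of curves. By induction on word length, $gt_cg^{-1}=t_{g(c)}$ for every $g\in\Gamma$. Hence the following hold in $\Gamma$.
\begin{itemize}
\item Twists about disjoint curves commute, and $t_at_ct_a=t_ct_at_c$ if $a$ and $c$ meet once.
\item The image of $R$ is central.
\item If an orientation-preserving homeomorphism sends $c_i$ to $c_i'$ for all $i$, then any word in the $t_{c_i}$ is conjugate to the same word in the $t_{c_i'}$.
\end{itemize}

We need two kinds of elements of $R$. Let $\alpha,\beta,\gamma$ be a chain: $\beta$ meets each of the disjoint curves $\alpha$ and $\gamma$ once. A regular neighborhood of the chain is a torus with two boundary curves $\delta_1,\delta_2$. The \emph{chain relator} is
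\[
E=(t_\alpha t_\beta t_\gamma)^4\,t_{\delta_1}^{-1}t_{\delta_2}^{-1}.
\]
A four-holed sphere with boundary curves $\beta,a_1,a_2,a_3$ contains curves $x_1,x_2,x_3$, with $\beta,a_i,x_i$ bounding a pair of pants for each $i$, such that the \emph{lantern relator}
\[
L=t_{x_1}t_{x_2}t_{x_3}\,(t_\beta t_{a_1}t_{a_2}t_{a_3})^{-1}
\]
lies in $R$. All curves in the relators we use will be nonseparating.

We write $[p,g]=pgp^{-1}g^{-1}$, and $p\sim q$ when $p$ and $q$ are conjugate. Every commutator below comes from the following familiar fact:
\begin{equation}\label{eq:comm}
\text{if $p\sim q^{-1}$, then $pq$ is a commutator.}
\end{equation}
Indeed, $q=gp^{-1}g^{-1}$ gives $pq=[p,g]$.

\subsection{Surface bundles}
A relation $\prod_{i=1}^h[\phi_i,\psi_i]=1$ in $\Mod(\Sigma_f)$ defines a homomorphism $\pi_1(\Sigma_h)\to\Mod(\Sigma_f)$. Since $f\geq2$, it is the monodromy of a $\Sigma_f$-bundle over $\Sigma_h$, unique up to isomorphism.

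\section{Two factorizations of $t_\beta^{10}$}\label{sec:blocks}

Fix a nonseparating curve $\beta$ on $\Sigma_f$. Any two nonseparating curves are related by a homeomorphism, so we may build each configuration on a convenient model of the pair $(\Sigma_f,\beta)$. All equations in this section hold in $\Gamma$.

\begin{proposition}\label{prop:chain}
There is a chain relator $E$ such that $E=K\,t_\beta^{10}$, where $K$ is a product of two commutators.
\end{proposition}

\begin{proof}
Extend $\beta$ to a chain $\alpha,\beta,\gamma$ whose neighborhood has connected complement. Put $A=t_\alpha$, $B=t_\beta$, $C=t_\gamma$ and $D=ABC$. The braid and commutativity relations give $DA=BD$, $DB=CD$ and $AB^2CB^2=D\cdot BCB$. Therefore
\[
(AB^2CB^2)^2=D^2\cdot ABA\cdot BCB=D^2\cdot ABA\cdot CBC=D^4 .
\]
Set
\[
v_1=At_{\delta_1}^{-1},\qquad v_2=Ct_{\delta_2}^{-1},\qquad w_1=AB^{-1},\qquad w_2=CB^{-1}.
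\]
Since $t_{\delta_1}$ and $t_{\delta_2}$ commute with $A$, $B$ and $C$, we obtain
\begin{align*}
E&=v_1B^2\,v_2B^2\,w_1B^3\,w_2B^3\\
 &=\bigl(v_1\cdot B^2v_2B^{-2}\bigr)\bigl(B^4w_1B^{-4}\cdot B^7w_2B^{-7}\bigr)\,B^{10}.
\end{align*}
Both $(\alpha,\delta_1)$ and $(\delta_2,\gamma)$ are pairs of disjoint curves with connected complement. So an orientation-preserving homeomorphism carries the first pair to the second, and $v_1\sim v_2^{-1}$. Also $Dw_1D^{-1}=BC^{-1}=w_2^{-1}$. By \eqref{eq:comm}, each of the two factors in parentheses is a commutator.
\end{proof}

For the second factorization we place one lantern on each side of $\beta$.

\begin{proposition}\label{prop:lantern}
There are lantern relators $L$ and $L'$ such that $(LL')^5\,t_\beta^{10}$ is a product of four commutators.
\end{proposition}

\begin{proof}
Indices are taken modulo $3$. Take two four-holed spheres, with boundary curves $\beta,a_1,a_2,a_3$ and $\beta,a_1',a_2',a_3'$, and glue them along $\beta$. For each $j$, join $a_j$ to $a_{j+1}'$ by a connected surface $W_j$ with two boundary circles, where $W_1,W_2$ are annuli and $W_3$ has genus $f-3$. The result is $\Sigma_f$, with $\beta$ nonseparating. Let $L$ and $L'$ be the lantern relators of the two spheres, with interior curves $x_i$ and $x_i'$, and put
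\[
u_i=(t_{x_i}t_{x_i'})(t_{a_i}t_{a_i'})^{-1}.
\]

The curve $x_i$ cuts the first sphere into two pairs of pants: $P_i$, bounded by $x_i,\beta,a_i$, and $Q_i$, bounded by $x_i,a_{i+1},a_{i+2}$. Define $P_i'$ and $Q_i'$ likewise. The four curves occurring in $u_i$ bound the four-holed sphere $P_i\cup P_i'$. Its complement is connected, because $W_{i+1}$ joins $Q_i$ to $Q_i'$, while $W_{i+2}$ is attached to $Q_i$ and $W_i$ to $Q_i'$. In particular, the four curves are nonseparating. By the classification of surfaces, every bijection from $\{x_i,x_i',a_i,a_i'\}$ to $\{x_j,x_j',a_j,a_j'\}$ is induced by an orientation-preserving homeomorphism of $\Sigma_f$. Hence
\begin{equation}\label{eq:types}
u_i\sim u_j^{-1}\quad\text{and}\quad t_{x_i}t_{x_i'}\sim t_{a_i}t_{a_i'}\qquad\text{for all $i,j$}.
\end{equation}

Twists from different spheres commute, and the boundary twists of each sphere commute with all twists in it. Thus $u_1u_2u_3=LL't_\beta^2$. Call this element $m$; it commutes with $u_3$. Raising $u_1u_2=mu_3^{-1}$ to the fifth power gives
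\[
(LL')^5\,t_\beta^{10}=m^5=(u_1u_2)^5u_3^5=(y_1y_2)\,(y_3y_4)\,(y_5)\,(u_1^5u_3^5),
\]
where $y_k=u_1^ku_2u_1^{-k}$. By \eqref{eq:comm} and \eqref{eq:types}, each of the last four factors is a commutator. For $y_5$ we use the second half of \eqref{eq:types}, which shows that $u_2$ is a commutator; for the other three we use the first half.
\end{proof}

\section{Signature computation}

The signature of a surface bundle can be read off from the relators used to derive its monodromy. The formula is due to Meyer \cite{Mey}, and the values on the standard relators were computed by Endo \cite{Endo} and Endo--Nagami \cite[\S3]{EN}.

\begin{theorem}[\cite{Mey,Endo,EN}]\label{thm:sig}
There is a homomorphism $I\colon R\to\mathbb Z$, invariant under conjugation by $F$, with the following properties.

\noindent(a) $I$ vanishes on the relators \eqref{eq:conj}, while $I(E)=-6$ for every chain relator $E$ as in \S\ref{sub:mcg} and $I(L)=1$ for every lantern relator $L$.

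\noindent(b) If $r\in R$ is a product of $h$ commutators in $F$, then the corresponding $\Sigma_f$-bundle over $\Sigma_h$, suitably oriented, has signature $I(r)$.
\end{theorem}

By (a) and conjugation invariance, $I(r)$ depends only on the image of $r$ in $\Gamma$. So (b) also applies to products of commutators in $\Gamma$ that are trivial in $\Mod(\Sigma_f)$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $L$ and $L'$ are central in $\Gamma$, Propositions \ref{prop:chain} and \ref{prop:lantern} show that
\[
E\,(LL')^5=K\cdot(LL')^5\,t_\beta^{10}
\]
is a product of $2+4=6$ commutators. The left side is trivial in $\Mod(\Sigma_f)$. By Theorem \ref{thm:sig}, we obtain a $\Sigma_f$-bundle $X\to\Sigma_6$ with
\[
\sigma(X)=I(E)+5I(L)+5I(L')=-6+10=4 .
\]
Appending trivial commutators gives a bundle with the same signature over $\Sigma_h$ for every $h\geq6$.

For $n\neq0$, pull $X$ back along a connected unbranched covering of $\Sigma_6$ of degree $|n|$. The new base has genus $5|n|+1$, and the new total space has signature $4|n|$. If $n<0$, reverse the orientation of the base. This proves $b(f,n)\leq5|n|+1$.
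\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lee}]
The bound $5|n|+1$ implies (a), (b) and (c). The three examples are the cases $(f,h)=(3,8)$, $(5,7)$ and $(6,6)$ of Theorem \ref{thm:main}.
\end{proof}

\begin{remark}
Propositions \ref{prop:chain} and \ref{prop:lantern} describe Lefschetz fibrations over $\Sigma_2$ and $\Sigma_4$, each with ten singular fibers and the single vanishing cycle $\beta$. The bundle $X$ is their difference in the sense of \cite{EKKOS}.
\end{remark}

\end{document}
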